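\documentclass[12pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}\newcommand{\bD}{\mathbb D}\newcommand{\bH}{\mathbb H}
\newcommand{\bK}{\mathbb K}\newcommand{\bP}{\mathbb P}\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}\newcommand{\bT}{\mathbb T}\newcommand{\bZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}\newcommand{\cF}{\mathcal F}\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}\newcommand{\cN}{\mathcal N}\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}\newcommand{\cS}{\mathcal S}\newcommand{\cV}{\mathcal V}
\newcommand{\sD}{\mathsf D}\newcommand{\eps}{\varepsilon}
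\newcommand{\wE}{\widetilde E}\newcommand{\fl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\Gr}{Gr}\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\DR}{DR}\DeclareMathOperator{\MHM}{MHM}
\DeclareMathOperator{\Relint}{Relint}\DeclareMathOperator{\Kos}{Kos}

\begin{document}

\title[Weighted Ehrhart theory for arbitrary mixed Hodge modules]{Weighted Ehrhart theory for arbitrary mixed Hodge modules on toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Maxim and Sch\"urmann expressed the twisted Hodge polynomials of a torus-equivariant mixed Hodge module on the toric variety of a lattice polytope as weighted lattice point sums, and proved a reciprocity formula in terms of a duality on the weights. We extend both results to all mixed Hodge modules, with no condition on equivariance, support or monodromy. The weight of a face becomes a periodic piecewise constant function, and lattice point sums become integrals with respect to the Euler characteristic. We give the duality explicitly and determine, over $\bZ$, which weights come from Hodge modules. We also lift the formulae from Euler characteristics to the individual cohomology groups, by means of a constructible complex on the polytope.
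\end{abstract}

\maketitle

\section{Introduction}

The weighted Ehrhart theory of Maxim and Sch\"urmann \cite{MS1,MS2} attaches a Laurent polynomial to each face of a lattice polytope. It unifies the reciprocity theorems of Brion--Vergne \cite{BV} and Beck--Gunnells--Materov \cite{BGM}. Its weights come from the stalks of a mixed Hodge module which is torus-equivariant, or at least has constant cohomology sheaves along the orbits. This excludes, for instance, the intersection cohomology module of every subvariety which is not torus-invariant. We remove this hypothesis from the two main results \cite[Thm.1.6, Thm.1.8]{MS2}.

\subsection{Polytopes, orbits and Euler integrals}
Let $M\cong\bZ^n$ be a lattice and $P\subset M_\bR$ a full-dimensional lattice polytope, with toric variety $X$, torus $\bT$ and ample divisor $D=D_P$. All faces are non-empty. A face $Q\preceq P$ has an orbit $O_Q$, whose character lattice $M_Q\subset M$ consists of the lattice vectors parallel to $Q$. The orbit has the affine neighborhood $U_Q=\bigcup_{E\succeq Q}O_E$. For $\alpha\in\Relint(\ell Q)$ we write $U_\alpha=U_Q$. For $Q\preceq E$, the tangent cone of $E$ along $Q$ is $C_Q(E)=\bR_{\ge0}\cdot(E-q)$, where $q\in\Relint Q$.

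A function $M_\bR\to\bZ[y^{\pm1}]$ is \emph{polyhedral} if it is locally a finite linear combination of indicator functions of rational polytopes. It is determined by its values at rational points. The Euler integral $\int d\chi$ gives a relatively open convex $k$-cell the mass $(-1)^k$. For a cone $C$, we denote by $C^\eps$ its intersection with a sufficiently small open cube centered at $0$. The operator
$$(\sD u)(\alpha)=\int_{M_\bR^\eps}u(\alpha+v)\,d\chi(v)$$
is the usual duality of constructible functions \cite[Sect.9.7]{KS}. It is an involution, it preserves the integral of compactly supported functions, and $\sD1_R=(-1)^{\dim R}1_{\Relint R}$ for a polytope $R$.

\subsection{Weighted Ehrhart theory with periodic weights}

\begin{df}[Weight functions and their duality]
A \emph{weight function} is a family $f=\{f_Q(\alpha;y)\}_{Q\preceq P}$ of $M$-periodic polyhedral functions, with $f_Q$ supported on $M+M_{Q,\bR}$. Its \emph{dual} is given, for $\alpha\in M+M_{Q,\bR}$, by
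\begin{equation}\label{dualw}
(\bD f)_Q(\alpha;y)=(-1)^{\dim Q}\sum_{Q\preceq E\preceq P}\ \int_{C_Q(E)^\eps}f_E(-\alpha-v;1/y)\,d\chi(v).
\end{equation}
\end{df}

To sum a polynomial $\varphi\colon M_\bR\to\bC$ against a compactly supported polyhedral function $u$, we use Banchoff's curvature \cite{Ba}. Fix a Euclidean structure on $M_\bR$, and let $\kappa_u(\alpha)$ be the mean of
\begin{equation}\label{index}
\int_{\{\xi\ge0\}^\eps}u(\alpha+v)\,d\chi(v)
\end{equation}
over all unit linear forms $\xi$. It vanishes for all but finitely many $\alpha$, and we put $\Sigma_\varphi(u)=\sum_\alpha\kappa_u(\alpha)\varphi(\alpha)$. One has $\Sigma_1(u)=\int u\,d\chi$, and $\Sigma_\varphi(u)=\sum_\alpha u(\alpha)\varphi(\alpha)$ if $u$ has finite support (Lemma \ref{curv}). In general $\Sigma_\varphi$ depends on the Euclidean structure.

\begin{df}
For $\ell\in\bZ_{>0}$, the \emph{weighted Ehrhart polynomial} of $P$, $f$ and $\varphi$ is
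$$\wE^\varphi_{P,f}(\ell,y)=\sum_{Q\preceq P}(-1)^{\dim Q}\,\Sigma_\varphi\big(f_Q\cdot1_{\Relint(\ell Q)}\big).$$
\end{df}

\begin{thm}[Reciprocity for duality]\label{recip}
Let $f$ be a weight function and $\varphi$ a homogeneous polynomial. Then $\wE^\varphi_{P,f}(\ell,y)$ is a polynomial in $\ell$ with constant term $\varphi(0)\sum_Qf_Q(0;y)$, and for all $\ell\in\bZ$,
$$\wE^\varphi_{P,f}(-\ell,y)=(-1)^{\deg\varphi}\cdot\wE^\varphi_{P,\bD f}(\ell,1/y).$$
\end{thm}

\begin{rem}\label{old}
A weight vector $\{h_Q(y)\}$ in the sense of \cite{MS2} gives the weight function $f_Q=(-1-y)^{\dim Q}h_Q(y)\cdot1_M$. For these $f$, our definitions reduce to those of \cite{MS2}, and Theorem \ref{recip} reduces to \cite[Thm.1.6]{MS2}.
\end{rem}

\subsection{The geometry behind periodic weights}
We allow mixed Hodge modules to have coefficients in a number field $\bK\subset\bC$, enlarged whenever convenient. Such a module is an object of Saito's category with an action of $\bK$. Its filtered $\mathcal D$-module is the direct summand on which $\bK$ acts through the given embedding; see \cite[Sect.1.4]{DY1}. We put
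$$\chi_y(W,\cM)=\sum_{q,p}(-1)^q\dim\Gr_F^pH^q(W,\cM)\cdot(-y)^p,$$
and define $\chi^c_y$ in the same way with compact supports.

For $\alpha\in M_\bQ$, let $L_\alpha$ be the local system on $\bT$ spanned by the branches of $\chi^\alpha$, regarded as a variation of Hodge structure of type $(0,0)$. It depends only on $\alpha$ modulo $M$. If $\alpha\in M+M_{Q,\bQ}$, it extends to $U_Q$, and for any $\cM\in D^b\MHM(X)$ we set
$$f_Q^{\cM}(\alpha;y)=\chi_y^c(O_Q,\cM|_{O_Q}\otimes L_\alpha).$$
If $\cM$ is $\bT$-equivariant, this is the weight function of Remark \ref{old} for the stalk polynomials $h_Q$ of $\cM$.

Call a function on $M_{Q,\bR}$ a \emph{balanced floor sum} if it has the form
$$a(\alpha)=\sum_ik_i\fl{\lambda_i(\alpha)+t_i},\qquad k_i\in\bZ,\quad t_i\in\bQ,\quad\lambda_i\in\mathrm{Hom}(M_Q,\bZ),\quad\sum_ik_i\lambda_i=0.$$

\begin{thm}[Weights of Hodge modules]\label{weights}\
\begin{itemize}
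\item[(a)] For every $\cM\in D^b\MHM(X)$, the family $f^\cM$ extends to a weight function.
\item[(b)] A weight function $f$ comes from a class in $K_0(\MHM(X))$, for some $\bK$, if and only if each $f_Q|_{M_{Q,\bR}}$ is a $\bZ$-linear combination of functions $(-y)^{a(\alpha)}$, with $a$ a balanced floor sum.
\item[(c)] For every $\cM$ one has $f^{\bD\cM}=\bD f^\cM$. Moreover, $\bD$ is an involution on all weight functions.
\end{itemize}
\end{thm}

Let $\bH\subset\bT$ be a subtorus, possibly trivial, with character lattice $M_\bH$ and restriction map $\pi\colon M_\bR\to M_{\bH,\bR}$. For an $\bH$-equivariant mixed Hodge module $\cM$ and a $\bT$-invariant Cartier divisor $D'$, put
$$\chi^\bH_y(X,D';\cM)=\sum_{q,p}(-1)^q\big[H^q(X,\Gr_F^p\DR(\cM)\otimes\cO(D'))\big]\cdot(-y)^p\in\bZ[M_\bH][y^{\pm1}].$$
We omit $\bH$ when it is trivial. As in \cite{MS2}, the torus acts on the function $\chi^m$ through the character $\chi^{-m}$.

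\begin{thm}[Hodge polynomials]\label{hodge}
Let $\cM$ be an $\bH$-equivariant mixed Hodge module on $X$, and $f=f^\cM$. Then each $f_Q$ is supported on $\pi^{-1}(M_\bH)$, and for $\ell\in\bZ_{>0}$,
\begin{align}
\chi_y^\bH(X,\ell D;\cM)&=\sum_{Q\preceq P}(-1)^{\dim Q}\int_{\Relint(\ell Q)}f_Q(\alpha;y)\,\chi^{-\pi(\alpha)}\,d\chi(\alpha),\label{ha}\\
\chi_y^\bH(X,-\ell D;\cM)&=\sum_{Q\preceq P}\ \int_{\ell Q}f_Q(-\alpha;y)\,\chi^{\pi(\alpha)}\,d\chi(\alpha),\label{hb}\\
\chi_y^\bH(X,0;\cM)&=\sum_{Q\preceq P}f_Q(0;y)\,\chi^0.\label{hc}
\end{align}
\end{thm}

For $\bH=\bT$ this is \cite[Thm.1.8]{MS2}. For trivial $\bH$ there is no hypothesis on $\cM$, and we get $\chi_y(X,\ell D;\cM)=\wE^1_{P,f}(\ell,y)$. Corollary \ref{alldiv} extends the latter case to every Cartier divisor. We deduce Theorem \ref{hodge} from a statement about each cohomology group.

\begin{thm}[Individual cohomology groups]\label{sheaf}
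Let $\cM\in D^b\MHM(X)$, $\ell\in\bZ_{>0}$ and $p\in\bZ$. There is a complex of sheaves $\cF$ on $\ell P$, functorial in $\cM$, with the following properties.
\begin{itemize}
\item[(a)] Its cohomology sheaves are constant on the relatively open cells of a rational polyhedral subdivision of $\ell P$.
\item[(b)] $H^q(\cF_\alpha)\simeq\Gr_F^pH^q_c(U_\alpha,\cM\otimes L_{-\alpha})$ for every rational $\alpha\in\ell P$.
\item[(c)] $H^q(\ell P,\cF)\simeq H^q(X,\Gr^p_F\DR(\cM)\otimes\cO(-\ell D))$.
\end{itemize}
\end{thm}

Choose a rational point $\alpha_\sigma$ in each cell $\sigma$. The filtration by skeleta gives a spectral sequence
\begin{equation}\label{ss}
E_1^{k,q}=\bigoplus_{\dim\sigma=k}\Gr_F^pH_c^q(U_{\alpha_\sigma},\cM\otimes L_{-\alpha_\sigma})\Longrightarrow H^{k+q}(X,\Gr_F^p\DR(\cM)\otimes\cO(-\ell D)).
\end{equation}
Its Serre dual treats $\cO(\ell D)$. For divisors which are neither ample nor anti-ample, we compute only the Euler characteristic.

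\subsection{Relation to earlier work}
The identity $\chi_y(X,-\ell D;\cM)=\chi_{1/y}(X,\ell D;\bD\cM)$ is a form of Serre duality and is known for all $\cM$ \cite[Sect.4]{MS1}. What we add is its expression through weights on the faces. For the intersection cohomology module of a toric variety, the cohomology sheaves of the graded de Rham complex were computed by Kim--Venkatesh \cite{KV}.

Several ideas are borrowed. Hodge numbers of unitary local systems of rank one are constant on polytopes by Budur \cite{Bu}. Wall-crossing for Hodge modules twisted by powers of functions is developed by Davis--Vilonen \cite{DV} and Davis--Yang \cite{DY1,DY2}. Lemmas \ref{logmodel} and \ref{limit} are versions of it, which we prove with Kummer covers. The model for \eqref{ss} is the cellular resolution of multiplier ideals of Jow--Miller \cite{JM}, together with the resolutions of Hanlon--Hicks--Lazarev \cite{HHL}, which follow Bondal. Polyhedral functions enter toric $K$-theory in the work of Morelli \cite{Mo}. The functions $(-y)^a$ are Hodge-theoretic analogues of the products of Gauss sums attached to the hypergeometric sheaves of Gabber--Loeser \cite{GL}.

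\subsection{Structure of the paper}
Section \ref{s2} collects the facts we need about Hodge modules. Section \ref{s3} proves parts (a) and (b) of Theorem \ref{weights}. Section \ref{s4} proves Theorem \ref{sheaf}, and Section \ref{s5} identifies the two dualities. Theorems \ref{hodge} and \ref{recip} are proved in Section \ref{s6}.

\section{Mixed Hodge modules and logarithmic complexes}\label{s2}

We write $\Gr\DR=\bigoplus_p\Gr_F^p\DR$. The following results of Saito pass to direct summands, so they hold with coefficients in $\bK$.

\smallskip
\noindent\textbf{(S1)} The functor $\Gr\DR$ commutes with proper direct images. In particular, on a projective variety, $H^q(\Gr^p_F\DR\cM)=\Gr_F^pH^q(\cM)$. The complex $\Gr_F^p\DR(\bD\cM)$ is canonically the Grothendieck dual of $\Gr_F^{-p}\DR(\cM)$. See \cite[Sect.2.3, 2.4]{Sa1} and \cite[Thm.2.14]{Sa2}.

\smallskip
\noindent\textbf{(S2)} For $Y$ smooth, let $\cA_Y$ be the symmetric algebra of the tangent sheaf. For $\cN\in\MHM(Y)$, let $\gr\cN$ be the graded $\cA_Y$-module associated with its filtered right $\mathcal D$-module. Then $\Gr\DR\cN=\Kos(\gr\cN)$, where $\Kos$ is the Koszul complex computing $-\otimes^L_{\cA_Y}\cO_Y$. For a finite map $\phi\colon Y'\to Y$ of smooth varieties,
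$$\gr\phi_*\cN'\simeq\phi_*\gr_\phi\cN',\qquad\text{where }\ \gr_\phi\cN':=\gr\cN'\otimes^L_{\cA_{Y'}}\phi^*\cA_Y,$$
functorially and compatibly with composition. This is the filtered direct image formula \cite{La} combined with strictness \cite[Thm.2.14]{Sa2}. As $\phi_*$ is exact, $\gr_\phi$ is an exact functor with values in sheaves. For a line bundle $L$ on $Y'$ we get, functorially in $\cN'$ and $L$,
\begin{equation}\label{kos}
\Kos\phi_*(\gr_\phi\cN'\otimes L)\simeq\phi_*(\Gr\DR\cN'\otimes L).
\end{equation}

\noindent\textbf{(S3)} Let $j\colon S\to\bar S$ be the complement of a simple normal crossing divisor $B=\sum_bB_b$ in a smooth variety. Let $\cV$ be a polarizable variation of Hodge structure on $S$, whose local monodromy eigenvalues are $e$-th roots of unity. We regard it as an object of $D^b\MHM(S)$ with its local system in degree $0$. For a real vector $a=(a_b)$, let $\cV^{\ge a}$ and $\cV^{>a}$ be the Deligne extensions with residues along $B_b$ in $[a_b,a_b+1)$ and $(a_b,a_b+1]$, respectively. The Hodge filtration extends to them by subbundles. Put
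$$\cL^{\ge a}=\Gr_F\big(\Omega^\bullet_{\bar S}(\log B)\otimes\cV^{\ge a}\big),$$
and define $\cL^{>a}$ likewise. Then by \cite[Sect.3.10, Prop.3.11]{Sa2},
$$\Gr\DR(j_*\cV)\simeq\cL^{\ge0},\qquad\Gr\DR(j_!\cV)\simeq\cL^{>0}.$$
Note that $\cL^{\ge a}$ depends only on the integers $\lceil ea_b\rceil$, and $\cL^{>a}$ only on the $\fl{ea_b}$.

\begin{lem}\label{cube}
Let $I$ be a set of components of $B$. An iterated difference of the function $a\mapsto[\Gr_F^p\cV^{\ge a}]\in K_0(\bar S)$, taken once in each variable $a_b$ with $b\in I$, is the class of a complex which is exact outside $B_I=\bigcap_{b\in I}B_b$.
\end{lem}

\begin{proof}
The inclusions of Deligne extensions give a commutative cube, and we take its total complex. The maps in the direction $b$ are isomorphisms outside $B_b$.
\end{proof}

A \emph{block over} a face $E$ is a pair $(S,\cV)$, where $i\colon S\to X$ is the inclusion of a smooth connected affine locally closed subvariety of $O_E$, and $\cV$ is a variation as in (S3). Then $i_*\cV$ and $i_!\cV$ are shifts of mixed Hodge modules. By the localization triangles and the weight filtration, every object of $D^b\MHM(X)$ is an iterated extension of shifts of finitely many $i_*\cV$. The same holds with the $i_!\cV$.

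For each block we fix a smooth projective compactification $(\bar S,B)$ as in (S3), such that $i$ extends to $\bar i\colon\bar S\to X$. Define $\nu_b\in\mathrm{Hom}(M_E,\bZ)$ by $\nu_b(m)=\mathrm{ord}_{B_b}\chi^m$, and put $\nu=(\nu_b)$. The graded Euler characteristic of $\cL^{\ge a}$ is
\begin{equation}\label{Phi}
\Phi(a)=\sum_p\chi\big(\bar S,\Lambda_y\Omega^1_{\bar S}(\log B)\otimes\Gr_F^p\cV^{\ge a}\big)\cdot(-y)^p.
\end{equation}
For $\alpha\in M_{E,\bQ}$, the connection of $L_\alpha$ is $d-d\log\chi^\alpha$, so $(\cV\otimes L_\alpha)^{\ge0}=\cV^{\ge\nu(\alpha)}$ as filtered bundles. Let $\cM=i_*\cV$. Then $f_Q^{\bD\cM}=0$ for $Q\ne E$, while Verdier duality, (S1) and (S3) give
\begin{equation}\label{block}
f_E^{\bD\cM}(-\alpha;1/y)=\chi_y(S,\cV\otimes L_\alpha)=\Phi(\nu(\alpha)).
\end{equation}

\section{Weight functions via stratifications}\label{s3}

\begin{proof}[Proof of Theorem \ref{weights}(a) and (b)]
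The classes $\bD i_*\cV$ generate $K_0(\MHM(X))$. The function $\Phi\circ\nu$ is polyhedral, so \eqref{block} proves (a).

For (b), fix a face $E$, and let $\cR$ be the $\bZ$-span of the functions $(-y)^a$ on $M_{E,\bR}$, with $a$ a balanced floor sum. Let $s,t$ be affine functions with integral linear part and rational constant term. Their \emph{carry} is
$$c(s,t)=\fl{s+t}-\fl s-\fl t\in\{0,1\}.$$
The map $s\mapsto\fl s$ is additive modulo carries. Hence the group of balanced floor sums is generated by $1$ and the carries. For a carry $c$ we have
$$(-y)^c=1-(1+y)c,\qquad(-y)^{-c}=1-y^{-1}(1+y)c.$$
So $\cR$ is the $\bZ[y^{\pm1}]$-algebra generated by the functions $(1+y)c$. It is stable under $(\alpha,y)\mapsto(-\alpha,1/y)$.

\emph{Necessity.} By \eqref{block}, it suffices to show that $\Phi\circ\nu\in\cR$ for each block over $E$. We work in $K_0(\bar S)$ modulo the kernel of the rational Chern character. Call a function of $\alpha$ with values in this ring \emph{good} if it is a finite sum of terms $c_1\cdots c_k\cdot\zeta$, where $k\ge0$, the $c_i$ are carries, and $\mathrm{ch}_j(\zeta)=0$ for $j<k$. Products of good functions are good.

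Put $s_b=-\nu_b(\alpha)$, with fractional part $\{s_b\}$. Then
$$\Gr_F^p\cV^{\ge\nu(\alpha)}=\cO\Big(\sum_b\fl{s_b}B_b\Big)\otimes\Gr_F^p\cV^{\ge-\{s\}}.$$
The divisor $\sum_b\nu_b(m)B_b$ is principal for $m\in M_E$. So the coordinates of $\sum_b\fl{s_b}B_b$, in a basis of the N\'eron--Severi group modulo torsion, are balanced floor sums. Since $L^{\pm c}=1+c(L^{\pm1}-1)$ for a line bundle $L$ and a carry $c$, the first factor is good.

The second factor depends only on the integers $\fl{e\{s_b\}}\in\{0,\dots,e-1\}$. Telescoping in each variable writes it as a sum of terms
$$\zeta\cdot\prod_{b\in I}1_{\{s_b\}\ge j_b/e},\qquad0<j_b<e,$$
where $\zeta$ is an iterated difference in the variables indexed by $I$. Each indicator function here is the carry $c(s_b,1-j_b/e)$. By Lemma \ref{cube}, $\zeta$ is supported in codimension $|I|$. So the second factor is good too.

Let $n'=\dim S$. Writing $1+yL=(1+y)+y(L-1)$ and using the splitting principle, we get
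$$\Lambda_y\Omega^1_{\bar S}(\log B)=\sum_{j=0}^{n'}(1+y)^{n'-j}y^j\theta_j,$$
with $\theta_j\in K_0(\bar S)$ and $\mathrm{ch}_{j'}(\theta_j)=0$ for $j'<j$. Thus $\Phi\circ\nu$ is a $\bZ[y^{\pm1}]$-linear combination of terms $(1+y)^{n'-j}c_1\cdots c_k\cdot\chi(\bar S,\theta_j\zeta)$. By Riemann--Roch, such a term vanishes unless $k\le n'-j$. Hence $\Phi\circ\nu\in\cR$.

\emph{Sufficiency.} Extension by zero treats each orbit separately, so we work on the torus $O_E$. By the K\"unneth formula, convolution with compact supports multiplies weights. Tate twists multiply them by powers of $-y$. It remains to realize $(-y)^{c(s,t)}$.

First let $s,t$ be the coordinates on $\bR^2$, with torus $(\bC^*)^2$. The curve $Y=\{x_1+x_2=1\}$ is $\bP^1$ minus three points, with $\nu=(s,t,-s-t)$. The extension $L_{(s,t)}^{>0}$ has degree
$$-3-\fl s-\fl t-\fl{-s-t}=c(s,t)-1_\bZ(s+t)-2,$$
and $\Omega^1(\log B)$ has degree $1$. By (S3),
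\begin{equation}\label{pants}
\chi_y^c(Y,L_{(s,t)})=(1+y)\big(c(s,t)-1_\bZ(s+t)\big)-1.
\end{equation}
The diagonal subtorus $Y'$ has weight $-(1+y)1_\bZ(s+t)$. So $[\bQ^H_{Y'}]-[\bQ^H_Y]$ has weight $1-(1+y)c(s,t)=(-y)^{c(s,t)}$.

For general $s,t$, tensor this class with $L_{(s(0),t(0))}$. Then take its direct image with compact supports under the homomorphism $(\bC^*)^2\to O_E$ given by the linear parts of $s$ and $t$. By the projection formula, the result has weight $(-y)^{c(s,t)}$.
\end{proof}

\begin{rem}\label{allw}
Every periodic polyhedral function on $M_{E,\bR}$ is a polynomial in carries. Indeed, the carries $1_{\{s\}\ge t}$, with rational $0<t<1$, cut $M_{E,\bR}/M_E$ into arbitrarily small half-open boxes. On a small enough box, any given rational half-space agrees with a set $\{\{s\}\ge t\}$. Hence, for every weight function $f$, some $(1+y)^kf$ comes from $K_0(\MHM(X))$.
\end{rem}

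\section{Twisted de Rham complexes and sheaves on the polytope}\label{s4}

Let $m_0,\dots,m_r$ be the vertices of $P$. The sections $\chi^{m_k}$ define a finite map $\rho\colon X\to Z=\bP^r$ with $\rho^*\cO(1)=\cO(D)$. The coordinate $x_k$ has no zero on $O_E$ if $m_k\in E$, and it vanishes on $O_E$ otherwise. Fix $\ell\in\bZ_{>0}$ and put
$$\Delta=\Big\{\delta\in\bR_{\ge0}^{r+1}\ \Big|\ \sum_k\delta_k=\ell\Big\},\qquad\mu\colon\Delta\to\ell P,\quad\mu(\delta)=\sum_k\delta_km_k.$$
We order $\Lambda=\bQ_{\ge0}^{r+1}$ coordinatewise. For $\gamma\in\Lambda$, let $j_\gamma\colon W_\gamma\to Z$ be the complement of the hyperplanes $\{x_k=0\}$ with $\gamma_k>0$. If $\gamma\in\Delta$, then $\rho^{-1}(W_\gamma)=U_{\mu(\gamma)}$.

\subsection{Fractional twists}
Let $\phi_d\colon Z_d=\bP^r\to Z$ be the cover $x_k=z_k^d$, with Galois group $\Gamma_d$. As $\phi_d$ is flat, $\phi_d^!$ is exact on mixed Hodge modules, and by duality so is $\phi_d^*$. Adjunction identifies $(\phi_{d*}\phi_d^*\cN)^{\Gamma_d}$ with $\cN$, as one checks on stalks. Dually, it identifies $(\phi_{d*}\phi_d^!\cN)^{\Gamma_d}$ with $\cN$.

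For $\gamma\in\Lambda$, choose $d$ with $d\gamma$ integral, and let $D_\gamma=\sum_kd\gamma_k\{z_k=0\}$. We define two exact functors from $\MHM(Z)$ to graded $\cA_Z$-modules:
\begin{align*}
G^*_\gamma(\cN)&=\phi_{d*}\big(\gr_{\phi_d}(\phi_d^!\,j_{\gamma*}j_\gamma^*\cN)\otimes\cO(D_\gamma)\big)^{\Gamma_d},\\
G^!_\gamma(\cN)&=\phi_{d*}\big(\gr_{\phi_d}(\phi_d^*\,j_{\gamma!}j_\gamma^*\cN)\otimes\cO(D_\gamma)\big)^{\Gamma_d}.
\end{align*}
We apply them termwise to complexes. If $d$ is replaced by $dd'$, we may first push forward to $Z_d$ and take $\Gamma_{d'}$-invariants. By (S2), the projection formula and the identifications above, this recovers the sheaves defined with $d$. So the functors are canonically independent of $d$.

For $\gamma\le\gamma'$, restriction from $W_\gamma$ to $W_{\gamma'}$ and the inclusion $\cO(D_\gamma)\subset\cO(D_{\gamma'})$ give \emph{transition maps} $G^*_\gamma\to G^*_{\gamma'}$. They make $\gamma\mapsto G^*_\gamma$ a functor on $\Lambda$, with $G_0^*=\gr$. If $\gamma$ and $\gamma'$ differ only in the $k$-th coordinate, the transition map is an isomorphism over $\{x_k\ne0\}$. When $W_\gamma=W_{\gamma'}$, there is also a transition map $G^!_\gamma\to G^!_{\gamma'}$.

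Consider a block over $E$. We say that $\gamma\in\bR^{r+1}_{\ge0}$ is \emph{supported on $E$} if $\gamma_k=0$ whenever $m_k\notin E$. In this case $\sum_k\gamma_k\{x_k=0\}$ pulls back to an effective divisor $\sum_bn_b(\gamma)B_b$ on $\bar S$. Let $m(b)\in E$ be any vertex whose coordinate does not vanish identically on $B_b$. If $\gamma\in\Delta$, then
\begin{equation}\label{nb}
n_b(\gamma)=\nu_b\big(\mu(\gamma)-\ell m(b)\big).
\end{equation}

\begin{lem}\label{logmodel}
If $\gamma\in\Lambda$ is supported on $E$, there are isomorphisms, compatible with the transition maps,
$$\Kos G_\gamma^*(\rho_*i_*\cV)\simeq R(\rho\bar i)_*\cL^{\ge-n(\gamma)},\qquad\Kos G_\gamma^!(\rho_*i_!\cV)\simeq R(\rho\bar i)_*\cL^{>-n(\gamma)}.$$
Otherwise both left-hand sides vanish.
\end{lem}

\begin{proof}
If $\gamma$ is not supported on $E$, then $W_\gamma$ misses the image of $\bar S$. Assume that it is supported on $E$. Then $W_\gamma\supset\rho(S)$, so $j_{\gamma*}j_\gamma^*$ does not change $\rho_*i_*\cV$, and $j_{\gamma!}j_\gamma^*$ does not change $\rho_*i_!\cV$.

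By Kawamata's covering lemma \cite[Thm.1-1-1]{KMM}, there is a finite Galois cover $Y_0\to\bar S$, with group $\Gamma'$ and $Y_0$ smooth, such that the preimage of $B$ has simple normal crossings and each $B_b$ pulls back to $d$ times a divisor. Let $Y$ be the normalization of $(Y_0\times_ZZ_d)_{\rm red}$. It is locally obtained from $Y_0$ by extracting roots of units, so it is \'etale over $Y_0$. Let $g\colon Y\to Z_d$ be the projection, and $\psi\colon Y\to\bar S$ the quotient by $\Gamma=\Gamma'\times\Gamma_d$. Let $\cV_Y$ be the pullback of $\cV$ to $\psi^{-1}(S)$, and $j$ the inclusion of this open set.

The map $(S\times_ZZ_d)_{\rm red}\to S$ is \'etale, and its source is $\psi^{-1}(S)/\Gamma'$. So base change gives
$$\phi_d^!\rho_*i_*\cV\simeq(g_*j_*\cV_Y)^{\Gamma'},\qquad\phi_d^*\rho_*i_!\cV\simeq(g_*j_!\cV_Y)^{\Gamma'}.$$
We identify vectors $a$ with divisors $\sum a_bB_b$, so that $g^*D_\gamma=\psi^*n(\gamma)$. By \eqref{kos}, (S1) and (S3),
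$$\Kos G_\gamma^*(\rho_*i_*\cV)\simeq R(\rho\bar i)_*\big(\psi_*\cL_Y^{\ge-\psi^*n(\gamma)}\big)^\Gamma.$$
If one $d$ is used for $\gamma\le\gamma'$, the transition map becomes the map induced by the inclusion of Deligne extensions. Finally, pullback gives isomorphisms
$$\Omega_{\bar S}^k(\log B)\otimes F^p\cV^{\ge a}\simeq\psi_*\big(\Omega^k_Y(\log\psi^{-1}B)\otimes F^p\cV_Y^{\ge\psi^*a}\big)^\Gamma.$$
Indeed, both sides are reflexive, so it suffices to check this in codimension one. On $S$ it is the descent of invariant forms. At a general point of $B$, logarithmic forms pull back isomorphically, and orders of growth are multiplied by the ramification index. Taking $\Gr_F$ proves the first formula. The second follows in the same way, with $>$ in place of $\ge$.
\end{proof}

\begin{lem}\label{limit}
Let $\cM\in D^b\MHM(X)$, $\gamma\in\Lambda\cap\Delta$ and $\alpha=\mu(\gamma)$. For all small rational $\eps>0$,
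$$H^q\big(Z,\Kos G^*_{(1-\eps)\gamma}(\rho_*\cM)\otimes\cO(-\ell)\big)\simeq\Gr_FH_c^q(U_\alpha,\cM\otimes L_{-\alpha}).$$
\end{lem}

\begin{proof}
Put $\cN=\rho_*\cM$, $\gamma'=(1-\eps)\gamma$ and $j=j_\gamma=j_{\gamma'}$. Consider
\begin{equation}\label{zigzag}
G^*_{\gamma'}(\cN)\longleftarrow G^!_{\gamma'}(\cN)\longrightarrow G^!_\gamma(\cN).
\end{equation}
The left arrow is induced by $j_!\to j_*$ and by the map $\phi_d^*\to\phi_d^!$ adjoint to averaging over $\Gamma_d$.

Build $\cM$ from finitely many $i_!\cV$. For small $\eps$, each block on whose face $\gamma$ is supported satisfies $\fl{-en_b(\gamma')}=\fl{-en_b(\gamma)}$, since $n_b(\gamma)\ge0$. By Lemma \ref{logmodel}, the right arrow becomes a quasi-isomorphism after applying $\Kos$.

We examine the left arrow on a standard affine chart. There $\cO(D_{\gamma'})$ is generated by the monomial $z^{-d\gamma'}$, so taking invariants selects one eigenspace of $\Gamma_d$. Over $W_\gamma$, extracting roots of the $x_k$ with $\gamma_k>0$ is \'etale. For the other variables the character is trivial, and taking invariants undoes the cover. So the left arrow is $\gr$ of the canonical map
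$$j_!(j^*\cN\cdot x^{\gamma'})\longrightarrow j_*(j^*\cN\cdot x^{\gamma'}),$$
where $x^{\gamma'}$ stands for the rank one connection generated by this multivalued function. Fix $d_0>0$ with $d_0\gamma$ integral. Then $x^{\gamma'}=h^t$, with $h=x^{d_0\gamma}$ and $t=(1-\eps)/d_0$. The map is an isomorphism whenever the nearby cycles of $j^*\cN\cdot h^t$ along $h$ have no monodromy eigenvalue $1$. This excludes only finitely many $t$ modulo $\bZ$, so it holds for small $\eps>0$.

Finally, $\sum\gamma_k=\ell$, so $z^{-d\gamma}$ trivializes $\cO(D_\gamma)\otimes\phi_d^*\cO(-\ell)$ on all of $Z_d$. The same eigenspace computation gives
\begin{equation}\label{triv}
G^!_\gamma(\cN)\otimes\cO(-\ell)\simeq\gr j_!\big(j^*\cN\cdot x^\gamma/x_k^\ell\big)
\end{equation}
for any $k$ with $\gamma_k>0$. The connection generated by $x^\gamma/x_k^\ell$ pulls back to $d+d\log\chi^{\alpha-\ell m_k}$ on $U_\alpha$, which is $L_{-\alpha}$. Now apply (S1).
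\end{proof}

\subsection{From diagrams to sheaves}
The next construction is a variant of the $\gamma$-topology of \cite[Sect.3.5]{KS}. Write $\gamma\ll\delta$ if, for each $k$, either $\gamma_k<\delta_k$ or $\gamma_k=0$. The sets $\Omega_\gamma=\{\delta\in\Delta\mid\gamma\ll\delta\}$ are open in $\Delta$, with $\Omega_0=\Delta$ and $\Omega_\gamma\cap\Omega_{\gamma'}=\Omega_{\max(\gamma,\gamma')}$.

For a functor $K$ from $\Lambda$ to vector spaces, let $\cS(K)$ be the sheaf on $\Delta$ associated with the presheaf $\Omega\mapsto\varinjlim_{\Omega\subset\Omega_\gamma}K_\gamma$. Its stalks are the filtered colimits
\begin{equation}\label{stalk}
\cS(K)_\delta=\varinjlim_{\gamma\ll\delta}K_\gamma.
\end{equation}
So $\cS$ is exact and commutes with direct sums.

\begin{lem}\label{sections}
Suppose that, for some $k$, the map $K_\gamma\to K_{\gamma'}$ is bijective whenever $\gamma\le\gamma'$ differ only in the $k$-th coordinate. Then $K_0\to R\Gamma(\Delta,\cS(K))$ is an isomorphism.
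\end{lem}

\begin{proof}
Let $K^\beta$ be the functor equal to $\bC$ on $\{\gamma\ge\beta\}$, with identity maps, and to $0$ elsewhere. By hypothesis, $K$ is pulled back from $\{\gamma_k=0\}$. So it has a left resolution by direct sums of functors $K^\beta$ with $\beta_k=0$. Since $R\Gamma(\Delta,-)$ has finite cohomological dimension and commutes with direct sums, we may assume $K=K^\beta$.

Then $\cS(K)$ is the extension by zero of the constant sheaf on $\Omega_\beta$. For $\beta=0$ both sides equal $\bC$. For $\beta\ne0$ we have $K_0=0$. The set $\Delta\setminus\Omega_\beta$ contains the $k$-th vertex of $\Delta$ and is star-shaped about it. Hence $H^*(\Delta,\Delta\setminus\Omega_\beta)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sheaf}]
Let $K_\gamma$ be the part of Hodge degree $p$ of the total \v Cech complex of $\Kos G^*_\gamma(\rho_*\cM)\otimes\cO(-\ell)$, for the standard affine cover of $Z$. This is a bounded complex of functors on $\Lambda$. Put
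$$\cF=R\mu_*\cS(K).$$
Each term of $K$ is a finite sum of spaces of sections over open sets lying in some chart $\{x_k\ne0\}$. Lemma \ref{sections} applies to each summand, so $R\Gamma(\ell P,\cF)\simeq K_0$. Together with (S1), this proves (c).

For (a), build $\cM$ from finitely many $i_*\cV$. Define the \emph{type} of $\gamma\in\Lambda$ as follows. For each of these blocks, lying over $E$ say, record the vector $(\fl{en_b(\gamma)})_b$ if $\gamma$ is supported on $E$, and record $\infty$ otherwise. The type is monotone in $\gamma$. By Lemma \ref{logmodel}, $K_\gamma\to K_{\gamma'}$ is a quasi-isomorphism when $\gamma\le\gamma'$ have the same type.

For $\delta\in\Delta$, there is a largest type among the $\gamma\ll\delta$. Its entry for a block over $E$ is $\infty$ if $\mu(\delta)\notin\ell E$, and otherwise it is
$$\big(\max(\lceil en_b(\delta)\rceil-1,\,0)\big)_b.$$
By \eqref{nb}, there is a rational polyhedral subdivision of $\ell P$ such that this largest type is constant on $\mu^{-1}(\sigma)$ for each cell $\sigma$.

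Let $\delta\in\mu^{-1}(\sigma)$, and choose $\gamma\ll\delta$ of the largest type. If $\delta'\in\mu^{-1}(\sigma)\cap\Omega_\gamma$, then every $\gamma'$ with $\gamma\le\gamma'\ll\delta'$ has the type of $\gamma$. By \eqref{stalk}, $K_\gamma\to\cS(K)_{\delta'}$ is a quasi-isomorphism. So the cohomology sheaves of $\cS(K)$ are locally constant, hence constant, on the convex set $\mu^{-1}(\sigma)$. The map $\mu$ is proper with convex fibres. Therefore the cohomology sheaves of $\cF$ are constant on $\sigma$, with the same stalks. This proves (a).

For (b), choose a rational $\gamma\in\mu^{-1}(\alpha)$. The points $(1-\eps)\gamma$ are cofinal among the $\gamma'\ll\gamma$, so \eqref{stalk} and Lemma \ref{limit} compute the stalk.
\end{proof}

\begin{lem}\label{equiv}
Let $\cM$ be an $\bH$-equivariant mixed Hodge module. Then $\bH$ acts on $\cF$, compatibly with Theorem \ref{sheaf}(c). If $\cF_\alpha\ne0$, then $\pi(\alpha)\in M_\bH$, and $\bH$ acts on $H^*(\cF_\alpha)$ through $\chi^{\pi(\alpha)}$.
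\end{lem}

\begin{proof}
Let $\bH$ act on $\bC^{r+1}$ through the characters $\chi^{m_k}$, and hence on $Z$ and $Z_d$. Then $\phi_d(tz)=t^d\phi_d(z)$. So $\bH$ acts on all the sheaves on $Z_d$ used above, commuting with $\Gamma_d$, and its $d$-torsion acts through $\Gamma_d$. On $\Gamma_d$-invariants the action factors through $t\mapsto t^d$. This gives an action on $K$ extending the given action on $K_0$, and \eqref{zigzag} is equivariant.

Let $\alpha=\mu(\gamma)$ with $\gamma$ rational. The connected group $\bH$ acts trivially on the cohomology of the equivariant Hodge module $\phi_d^*j_{\gamma!}j_\gamma^*\rho_*\cM$. An element $t$ multiplies the section $z^{-d\gamma}$ used in \eqref{triv} by $\chi^{d\alpha}(t)$. Hence $t^d$ acts on $H^*(\cF_\alpha)$ by $\chi^{d\alpha}(t)$, which proves the claim for rational $\alpha$. The action is constant along each cell, and rational points are dense in each cell, so the claim holds for all $\alpha$.
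\end{proof}

\section{Duality for Hodge modules and for weight functions}\label{s5}

For a weight function $f$ and $\ell\in\bZ_{>0}$, define two functions supported on $\ell P$:
$$w_\ell(f)=\sum_Q(-1)^{\dim Q}f_Q\cdot1_{\Relint(\ell Q)},\qquad u_\ell(f)(\alpha;y)=\sum_Qf_Q(-\alpha;1/y)\cdot1_{\ell Q}(\alpha).$$
For large $\ell$, the function $w_\ell(f)$ determines $f$. Near a point $\alpha\in\Relint(\ell Q)$, a face $\ell E\supset\ell Q$ agrees with $\alpha+C_Q(E)$. So \eqref{dualw} says exactly that
\begin{equation}\label{Du}
\sD\,u_\ell(f)=w_\ell(\bD f).
\end{equation}

\begin{proof}[Proof of Theorem \ref{weights}(c)]
By \eqref{Du} and $\sD^2=\mathrm{id}$, it suffices to prove, for all $\ell$, that
\begin{equation}\label{goal}
u_\ell(f^\cM)=\sD\,w_\ell(f^{\bD\cM}).
\end{equation}
By additivity, we may take $\cM=i_*\cV$ for a block over $E$. Both sides then vanish outside $\ell E$. Let $Q\preceq E$, and let $\beta=\mu(\gamma)\in\Relint(\ell Q)$ with $\gamma$ rational. Choose a vertex $m$ of $E$, and put
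$$a=\nu(\ell m-\beta),\qquad C=\Relint C_Q(E).$$
We evaluate both sides of \eqref{goal} at $(\beta;1/y)$.

By additivity over the orbits in $U_Q$, the left side is $\chi_y^c(U_Q,\cM\otimes L_{-\beta})$. Lemmas \ref{limit} and \ref{logmodel} identify it with the graded Euler characteristic of $\cL^{\ge-(1-\eps)n(\gamma)}\otimes\bar i^*\cO(-\ell D)$. The section $\chi^m$ of $\bar i^*\cO(D)$ has divisor $\sum_b\nu_b(m-m(b))B_b$. So, by \eqref{nb}, the left side equals
$$\Phi(a+\eps\,n(\gamma)).$$
By \eqref{block}, the right side equals
$$(-1)^{\dim E}\int_{C^\eps}\Phi(a-\nu(v))\,d\chi(v).$$

For small $t$, the value $\Phi(a+t)$ depends only on the set $J(t)=\{b\mid t_b>0\}$. By M\"obius inversion, $\Phi(a+t)=\sum_{I\subset J(t)}\Phi_I$, and Lemma \ref{cube} gives $\Phi_I=0$ if $B_I=\emptyset$. A non-empty bounded open convex subset of $M_{E,\bR}$ has Euler integral $(-1)^{\dim E}$. Thus it suffices to show that, when $B_I\ne\emptyset$, the following conditions are equivalent:
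\begin{itemize}
\item[(i)] $n_b(\gamma)>0$ for all $b\in I$;
\item[(ii)] some $v\in C$ satisfies $\nu_b(v)<0$ for all $b\in I$.
\end{itemize}
The function $\nu_b(\,\cdot-\ell m(b))$ is non-negative on $\ell E$. If $n_b(\gamma)=0$, it vanishes at $\beta$, so $\nu_b\ge0$ on $C$. Hence (ii) implies (i).

Conversely, choose a point of $B_I$ and a vertex $m'\in E$ whose coordinate does not vanish there. We may take $m(b)=m'$ for all $b\in I$. Then $v=\ell m'-\beta$ lies in the closure of $C$ and satisfies $\nu_b(v)=-n_b(\gamma)$ for $b\in I$. If (i) holds, a small perturbation of $v$ gives (ii). This proves \eqref{goal}.

It follows that $\bD^2f=f$ whenever $f$ comes from $K_0(\MHM(X))$. The operator $\bD^2$ is $\bZ[y^{\pm1}]$-linear, and the module of weight functions is torsion-free. So Remark \ref{allw} gives $\bD^2f=f$ for every $f$.
\end{proof}

\section{Applications to weighted Ehrhart theory}\label{s6}

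\begin{proof}[Proof of Theorem \ref{hodge}]
Let $j_Q$ be the inclusion of $O_Q$. Apply Theorem \ref{sheaf}(b) and Lemma \ref{equiv} to the cohomology modules of $j_{Q!}j_Q^*\cM$, at points of $\Relint(\ell Q)$ with $\ell$ large. This shows that $f_Q$ is supported on $\pi^{-1}(M_\bH)$.

Taking equivariant Euler characteristics in \eqref{ss}, we obtain
$$\chi_y^\bH(X,-\ell D;\cM)=\int_{\ell P}\chi_y^c(U_\alpha,\cM\otimes L_{-\alpha})\,\chi^{\pi(\alpha)}\,d\chi(\alpha).$$
Since $O_Q\subset U_\alpha$ exactly when $\alpha\in\ell Q$, this is \eqref{hb}.

The duality isomorphism in (S1) is canonical, hence $\bH$-equivariant. Serre duality, formula \eqref{hb} for $\bD\cM$ and Theorem \ref{weights}(c) give
$$\chi_y^\bH(X,\ell D;\cM)=\int u_\ell(\bD f)\,\chi^{-\pi(\alpha)}\,d\chi(\alpha).$$
The integrand is supported on finitely many fibres of $\pi$, so we may replace $u_\ell(\bD f)$ by $\sD u_\ell(\bD f)=w_\ell(f)$. This proves \eqref{ha}. Formula \eqref{hc} follows from (S1), additivity over the orbits, and the connectedness of $\bH$.
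\end{proof}

\begin{lem}\label{curv}
Let $u$ be polyhedral with compact support. Then $\kappa_u$ has finite support, its values add up to $\int u\,d\chi$, and $\kappa_u=u$ if $u$ has finite support. Moreover, $\kappa_{\sD u}=\kappa_u$ and $\kappa_{u(-\,\cdot)}(\alpha)=\kappa_u(-\alpha)$.
\end{lem}

\begin{proof}
By linearity, take $u=1_R$ for a polytope $R$. We may assume that $\xi$ is not constant on any edge of $R$. Let $C$ be the tangent cone at $\alpha\in R$. A closed convex polyhedral cone has local Euler integral $0$ unless it is a linear subspace. Applying this to $C\cap\{\xi\ge0\}$, we see that \eqref{index} is $1$ at the vertex maximizing $\xi$, and $0$ elsewhere. This proves the first three claims.

For $\sD u=(-1)^{\dim R}1_{\Relint R}$, the integral \eqref{index} is $1$ if $\Relint C\cap\{\xi<0\}$ is empty, and $0$ otherwise. So it selects the vertex minimizing $\xi$. The last two claims now follow from the symmetry $\xi\mapsto-\xi$.
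\end{proof}

We recall two results of Pukhlikov and Khovanskii \cite{PK}. First, under convolution with respect to $d\chi$, the indicator functions of lattice polytopes generate a group, the group of \emph{virtual polytopes}. In this group,
$$1_R*1_{R'}=1_{R+R'},\qquad1_R^{*(-1)}=(-1)^{\dim R}1_{-\Relint R}.$$
Second, let $\eta$ be an additive map from the $\bZ$-span of these indicator functions to a complex vector space. Suppose that the maps $m\mapsto\eta(u(\cdot-m))$ are polynomials on $M$ of bounded degree. Then $\eta$ is a polynomial function on the group of virtual polytopes.

\begin{proof}[Proof of Theorem \ref{recip}]
Put $\eta_Q(u)=\Sigma_\varphi(f_Qu)$. By periodicity of $f_Q$,
$$\eta_Q(u(\cdot-m))=\sum_\alpha\kappa_{f_Qu}(\alpha)\,\varphi(\alpha+m),$$
which is a polynomial in $m$ of degree at most $\deg\varphi$. Hence
$$\ell\longmapsto\sum_Q\eta_Q\big(1_{-Q}^{*(-\ell)}\big)$$
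is a polynomial on $\bZ$. For $\ell>0$ it equals $\wE^\varphi_{P,f}(\ell,y)$, and at $0$ it equals $\varphi(0)\sum_Qf_Q(0;y)$. For $\ell>0$, Lemma \ref{curv} and \eqref{Du} give
\begin{align*}
\wE^\varphi_{P,f}(-\ell,y)&=\sum_Q\Sigma_\varphi(f_Q\cdot1_{-\ell Q})=(-1)^{\deg\varphi}\,\Sigma_\varphi(u_\ell(f))\big|_{y\mapsto1/y}\\
&=(-1)^{\deg\varphi}\,\Sigma_\varphi(w_\ell(\bD f))\big|_{y\mapsto1/y}=(-1)^{\deg\varphi}\,\wE^\varphi_{P,\bD f}(\ell,1/y).
\end{align*}
Both sides are polynomials, so the identity holds for all $\ell\in\bZ$.
\end{proof}

\begin{cor}[Purity]
Let $Y\subset X$ be any irreducible closed subvariety, of dimension $n'$, and let $f$ be the weight function of $IC^H_Y[-n']$. Then $\bD f=(-y)^{-n'}f$, and for homogeneous $\varphi$,
$$\wE^\varphi_{P,f}(-\ell,y)=(-1)^{\deg\varphi}(-y)^{n'}\cdot\wE^\varphi_{P,f}(\ell,1/y).$$
\end{cor}

\begin{proof}
Use $\bD IC_Y^H\simeq IC_Y^H(n')$ in Theorems \ref{weights}(c) and \ref{recip}.
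\end{proof}

For $Y=X$ this is the formula of \cite{BGM}, and for orbit closures it is that of \cite{MS2}.

Every invariant Cartier divisor on $X$ has the form $D'=D_{P_1}-D_{P_2}$, where $P_1$ and $P_2$ are lattice polytopes with the same normal fan as $P$. Let $Q_1$ and $Q_2$ be their faces corresponding to $Q$.

\begin{cor}[Arbitrary divisors]\label{alldiv}
For every $\cM\in D^b\MHM(X)$,
$$\chi_y(X,D';\cM)=\sum_{Q\preceq P}(-1)^{\dim Q}\int f_Q^\cM\cdot\big(1_{\Relint Q_1}*1_{-Q_2}\big)\,d\chi.$$
\end{cor}

\begin{proof}
The map $D'\mapsto1_{-Q_1}^{*(-1)}*1_{-Q_2}$ is a homomorphism to the group of virtual polytopes. So the right side is a polynomial in $D'$ by \cite{PK}. The left side is a polynomial by Riemann--Roch. The weight function $f^\cM$ depends only on $X$ and $\cM$. Hence, by \eqref{hb}, the two sides agree whenever $-D'$ is ample. These divisors are Zariski dense in the lattice of invariant Cartier divisors.
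\end{proof}

\begin{example}
Let $P$ be the standard triangle, and let $\cM$ be the constant Hodge module on the line $x_1+x_2=x_0$ in $X=\bP^2$. The vertices have weight $0$ and the edges have weight $1$. Cut the plane into unimodular triangles by the lines on which $s$, $t$ or $s+t$ is an integer. By \eqref{pants}, $f_P$ equals $-1$ on the open translates of $P$ and on the open segments, $y$ on the open translates of $-P$, and $-2-y$ at the lattice points. Formula \eqref{ha} becomes
$$-\binom{\ell+1}2+y\binom\ell2+3\binom\ell2-(2+y)\binom{\ell-1}2+3=(\ell+1)+(\ell-1)y,$$
which is indeed $\chi(\cO_{\bP^1}(\ell))+\chi(\Omega^1_{\bP^1}(\ell))\,y$. Cells of every dimension contribute to the sum.
\end{example}

\end{document}
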